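\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\E{\mathsf E}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{statement}{Proposition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Linear widths of Besov classes can exceed both the Kolmogorov and the Gelfand widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the order of the linear widths of the Besov classes $B^r_{p,\theta}(\mathbb T^d)$ of mixed smoothness in $L_q$ for all $1<p<q<\infty$, $1\le\theta\le\infty$ and large enough $r$. For $2<p<q$ and $\theta<q'$ a new exponent appears, and the linear widths have larger order than both the Kolmogorov and the Gelfand widths. The proof rests on the order of the half-dimensional linear width of the mixed-norm ball $B^{n,m}_{p,\theta}$ in $\ell_q^{mn}$ for long blocks. For these balls the gap is a power of the dimension.
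\end{abstract}

Let $N=mn$, and let the coordinates of $\R^N$ be divided into $m$ blocks of length $n$. We write $x(i)$ for a coordinate of $x$ and $x[j]$ for its $j$-th block. The mixed norm is
$$
\|x\|_{p,\theta}=\bigl\|(\|x[j]\|_p)_{j=1}^m\bigr\|_\theta ,
$$
the corresponding space is $\ell_{p,\theta}^{n,m}$, and its unit ball is $B_{p,\theta}^{n,m}$. Further, $|x|=\|x\|_2$, $1/p+1/p'=1$ and $a_+=\max(a,0)$.

The linear width of a set $K$ in a normed space $X$ is
$$
\lambda_k(K,X)=\inf_{\rank T\le k}\ \sup_{x\in K}\|x-Tx\|_X ,
$$
where $T$ is a linear operator. The Kolmogorov and Gelfand widths are
$$
d_k(K,X)=\inf_{\dim L\le k}\sup_{x\in K}\inf_{y\in L}\|x-y\|_X,\qquad
d^k(K,X)=\inf_{\codim L\le k}\sup_{x\in K\cap L}\|x\|_X .
$$
The index $k$ need not be an integer. One always has $\lambda_k\ge\max(d_k,d^k)$.

For a real function $f$ on $\mathbb T^d$, $d\ge2$, and $s\in\mathbb Z_+^d$, let $\delta_sf$ be the part of its Fourier series with frequencies $\lfloor2^{s_j-1}\rfloor\le|k_j|<2^{s_j}$, and let $|s|=s_1+\ldots+s_d$. The Besov class $B^r_{p,\theta}$ is defined by
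$$
\bigl\|(2^{r|s|}\|\delta_sf\|_{L_p})_s\bigr\|_{\ell_\theta}\le1 .
$$
For $\theta=\infty$ this is the H\"older--Nikolskii class $H^r_p$. The constants $c,C$ and those hidden in $\lesssim,\asymp$ may depend on $d,r,p,q,\theta$, and on nothing else.

E.D.~Gluskin~\cite{Gl83} found the orders of all three widths of $B_p^N$ in $\ell_q^N$. For $1<p,q<\infty$ and $k\le N/2$ they satisfy
\begin{equation}\label{rule}
\lambda_k\asymp\max(d_k,d^k).
\end{equation}
Lower bounds for the linear widths of smoothness classes are accordingly obtained, as a rule, from one of the other two widths. In this way E.M.~Galeev~\cite{Gal96} determined $\lambda_M(H^r_p,L_q)$ for $p<q$. In the domain $1/p+1/q<1$ his bounds differed by an iterated logarithm, which came from an estimate of A.D.~Izaak~\cite{Iz94}. Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR17} closed this gap by proving that
\begin{equation}\label{MR}
d_{N/2}(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge cm ,
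\end{equation}
and they suggested studying the consequences for Besov classes.

For these classes A.S.~Romanyuk~\cite{Rom01} treated the domain $1/p+1/q\ge1$ and, in the domain $1/p+1/q<1$, the values $2\le\theta\le q$; see the survey~\cite{DTU}. The values $\theta>q$ follow readily from~\eqref{MR}. For $\theta<2$ in the second domain we know only of the case $\theta=p$, for which see V.K.~Nguyen~\cite{Ng17}. Linear widths of mixed-norm balls were estimated by A.A.~Vasil'eva~\cite{Vas13} when the exponents of the ball are at most $2$ and those of the metric are at least $2$.

We show that in the remaining range the rule~\eqref{rule} fails, and we find what replaces it. For $2\le p<q<\infty$ put
$$
\eta=\eta(p,q,\theta)=
\begin{cases}
\frac1q-\frac1\theta,& q\le\theta\le\infty,\\[2pt]
0,& 2\le\theta\le q,\\[2pt]
\frac12-\frac1\theta,& q'\le\theta\le2,\\[2pt]
-\bigl(\frac1\theta-\frac1p\bigr)\dfrac{1/2-1/q}{1-1/p-1/q},& 1\le\theta\le q'.
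\end{cases}
$$

\begin{theorem}\label{balls}
Let $2\le p<q<\infty$ and $1\le\theta\le\infty$. There is a constant $C$ such that for $n\ge Cm^C$
$$
\lambda_{N/2}(B_{p,\theta}^{n,m},\ell_q^N)\asymp m^{\eta}.
$$
The lower bound holds for all $n$ and $m$.
\end{theorem}

\begin{theorem}\label{classes}
Let $1<p<q<\infty$ and $1\le\theta\le\infty$. Define $\rho,\beta,\kappa$ as follows.
\begin{itemize}
\item[(a)] If $\frac1p+\frac1q\ge1$, let $q_0=\min(q,2)$ and
$$
\rho=r-\tfrac1p+\tfrac1{q_0},\qquad \beta=\bigl(\tfrac1{q_0}-\tfrac1\theta\bigr)_+ .
$$
Here $\kappa=0$ for $q\le2$, and $\kappa=1/2$ for $q>2$.
\item[(b)] If $\frac1p+\frac1q<1$, let $p_0=\max(p,2)$ and
$$
\rho=r-\tfrac1{p_0}+\tfrac1q,\qquad \beta=\eta(p_0,q,\theta).
$$
Here $\kappa=0$ if $p,\theta\ge2$; $\kappa=1$ if $p>2$ and $\theta<q'$; and $\kappa=1/2$ otherwise.
\end{itemize}
If $\rho>\kappa$, then for $M\ge2$
$$
\lambda_M(B^r_{p,\theta},L_q)\asymp\Bigl(\frac{\log^{d-1}M}{M}\Bigr)^{\rho}(\log M)^{(d-1)\beta}.
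$$
\end{theorem}

The new part of Theorem~\ref{classes} is (b) with $\theta<2$. The other cases take only a few lines, and we include them to cover the whole range $p<q$. In the new part $\beta<0$, so approximation by hyperbolic crosses is not optimal even for $p\ge2$.

For $p>2$ and $\theta<q'$ we have $\eta=\frac12-\frac1\theta+\sigma$, where
$$
\sigma=\Bigl(\frac1\theta-\frac1{q'}\Bigr)\frac{1/2-1/p}{1-1/p-1/q}>0 .
$$

\begin{corollary}
Let $2<p<q<\infty$ and $1\le\theta<q'$. If $r>1+\frac1p-\frac1q$, then the widths of $B^r_{p,\theta}$ in $L_q$ satisfy
$$
\lambda_M\gtrsim(\log M)^{(d-1)\sigma}\max(d_M,d^M).
$$
If $n\ge m^C$, then the widths of $B^{n,m}_{p,\theta}$ in $\ell_q^N$ satisfy
$$
\lambda_{N/2}\gtrsim m^\sigma\max(d_{N/2},d^{N/2}).
$$
\end{corollary}

Taking $n\asymp m^C$, we see that~\eqref{rule} fails for mixed norms by a power of $N$.

Some restriction on $r$ in Theorem~\ref{classes} is necessary: we shall see that the formula is false for $\theta<2\le p$ and $\rho<1/2$. For $p>2$ and $\theta<q'$ our lower bound holds for all $\rho>0$, but the upper bound is proved only for $\rho>1$. Whether $\rho>1/2$ suffices there remains open. We do not consider $q\le p$.

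The new exponent comes from a conflict between the rows and the columns of the error matrix $I-T$. The rows should be sparse, because $p'<2$. The columns should be spread out, because $q>2$. The best compromise has about
\begin{equation}\label{Dstar}
D_*=m^{(1/\theta-1/p)/(1/p'-1/q)}
\end{equation}
nonzero entries in each row and column. The main step is to construct an operator of low rank with this structure.

\begin{lemma}\label{sparse}
Let $1\le\theta\le2\le p<q<\infty$, let $m$ be a power of two, and let $\mu\ge1$. There are a power of two $n_0\le Cm^C$ and an operator $T$ on $\R^{n_0m}$ such that $\rank T\le n_0m/\mu$ and
$$
\|x-Tx\|_q\le C\mu\, m^{\eta}\|x\|_{p,\theta}\qquad\text{for all }x .
$$
\end{lemma}

Our operator averages several operators, each of which sums over the cells of a partition. A single operator of this kind was used in~\cite{MR25} for Kolmogorov widths, and subspaces defined by sparse matrices appear in~\cite{GLR}. We estimate the norm by ordering the points of a tree-like hypergraph, in the spirit of Haagerup's inequality~\cite{Haa}. The proof of Lemma~\ref{sparse} is postponed to the end of the paper.

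The second lemma is a general form of Gluskin's bound; compare~\cite{Gl83,Vas13}. Below, $g$ is a standard gaussian vector and $w(K)=\E\sup_{x\in K}\langle g,x\rangle$.

\begin{lemma}\label{gauss}
Let $K\subset B_2^N$ be symmetric, let $\|x\|_X\le|x|$ on $\R^N$, and put $w=1+w(K)+\E\|g\|_X$. Then $\lambda_k(K,X)\le Cw/\sqrt k$ for all $k>0$.
\end{lemma}

\begin{proof}
If $w\ge\sqrt k$, take $T=0$. So let $w<\sqrt k$; we may assume that $k$ is an integer. Let $G,G'$ be independent standard gaussian $k\times N$ matrices, and let $\|\cdot\|$ be the operator norm from $K$ to $X$. The matrices $G_\pm=(G\pm G')/\sqrt2$ are again independent and standard, and
$$
G^TG-G'^TG'=G_+^TG_-+G_-^TG_+ .
$$
By Jensen's inequality, $\E\|G^TG-kI\|\le2\E\|G^TG'\|$.

Chevet's inequality~\cite[Theorem 3.20]{LT} states that
$$
\E\sup_{x\in U,\,y\in V}\langle G'x,y\rangle\le w(U)\sup_{y\in V}|y|+w(V)\sup_{x\in U}|x| .
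$$
Apply it with $U=K$ and $V=GB_{X^*}$. We have $\E w(V)\le\sqrt k\,\E\|g\|_X$. Since $B_{X^*}\subset B_2^N$, the same inequality gives $\E\sup_{y\in V}|y|\le\sqrt k+\E\|g\|_X$. Hence $\E\|G^TG'\|\le\sqrt k\,w+w^2$, and some realization of $T=G^TG/k$ has the required error.
\end{proof}

We will repeatedly use the following form of Minkowski's inequality. If $\theta\le p$ and the vectors $x_a$ are the restrictions of $x$ to disjoint sets of coordinates, then
\begin{equation}\label{mink}
\Bigl(\sum_a\|x_a\|_{p,\theta}^p\Bigr)^{1/p}\le\|x\|_{p,\theta}.
\end{equation}

\begin{proof}[The proof of Theorem~\ref{balls}]
We begin with the lower bound. For $\theta\le2$ we prove more:
\begin{equation}\label{lower}
\lambda_k(B^{n,m}_{p,\theta},\ell_q^N)\gtrsim\min\bigl(1,\sqrt\mu\,m^\eta\bigr),\qquad \mu=N/k\ge2 .
\end{equation}
Let $\rank T\le k$, let $A=I-T$, and let $\Lambda$ be the norm of $A\colon\ell_{p,\theta}^{n,m}\to\ell_q^N$. We may assume that $\Lambda\le1/2$.

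Denote the Frobenius norm by $\|\cdot\|_F$. Since $A$ is the identity on $\ker T$, we have $\|A\|_F^2\ge N/2$. The diagonal entries of $T$ are at least $1/2$, so $\|T\|_F\ge\tr T/\sqrt k\ge\sqrt{\mu N}/2$. Together these two facts give
\begin{equation}\label{frob}
\|A\|_F^2\ge c\mu N .
\end{equation}

Every column of $A$ has $\ell_q$-norm at most $\Lambda$, and every row $a$ satisfies $\|a\|_{p',\theta'}\le\Lambda$. Since $p'\le2\le\theta'$, H\"older's inequality gives
$$
|a|\le m^{1/\theta-1/2}\Lambda,\qquad \|a\|_{p'}\le m^{1/\theta-1/p}\Lambda=D_*^{1/p'-1/q}\Lambda .
$$
The first bound and~\eqref{frob} yield $\Lambda\gtrsim\sqrt\mu\,m^{1/2-1/\theta}$. This is~\eqref{lower} for $q'\le\theta\le2$.

Now put $\tau=\sqrt{\mu/D_*}$. We sum the squares of the entries of modulus greater than $\tau$ by columns, and the squares of the other entries by rows:
$$
c\mu\le\tau^{2-q}\Lambda^q+\tau^{2-p'}\bigl(D_*^{1/p'-1/q}\Lambda\bigr)^{p'}=\mu\,(z^q+z^{p'}),\qquad
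z=\frac{D_*^{1/2-1/q}\Lambda}{\sqrt\mu}.
$$
Thus $z\gtrsim1$. For $\theta\le q'$ we have $D_*^{1/q-1/2}=m^\eta$, so~\eqref{lower} is proved.

For $2\le\theta\le q$ the lower bound follows from the case $\theta=2$. For $\theta\ge q$ we use the inclusion $B^{n,m}_{2,\theta}\subset B^{n,m}_{p,\theta}$, duality and~\eqref{MR}:
\begin{align*}
\lambda_{N/2}&\ge d^{N/2}(B_{2,\theta}^{n,m},\ell_q^N)=d_{N/2}(B_{q'}^N,\ell_{2,\theta'}^{n,m})\\
&\ge m^{-1/q'-1/\theta}\,d_{N/2}(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge cm^{1/q-1/\theta}.
\end{align*}

We turn to the upper bound. For $\theta\ge2$ it is given by $T=0$. Let $\theta<2$. Adding zero blocks, we may assume that $m$ is a power of two; this at most doubles $N$. Take $n_0$ and $T$ from Lemma~\ref{sparse} with $\mu=8$. If $n\ge n_0$, then padding the blocks with zeros to a length divisible by $n_0$ again at most doubles $N$. Now split the space into copies of $\R^{n_0m}$ and apply $T$ to each copy. The rank is at most half of the original dimension. By~\eqref{mink} and $p<q$, the error is at most $Cm^\eta\|x\|_{p,\theta}$.
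\end{proof}

To pass to function classes we need two known facts. Let $\chi_R$ be the indicator of a dyadic rectangle $R\subset[0,1)^d$. The \emph{shape} of $R$ is the vector $s$ such that the sides of $R$ have lengths $2^{-s_1},\ldots,2^{-s_d}$.

\begin{statement}[see~\cite{Baz,DTU,Tem86}]
Let $1<p,q<\infty$ and $r>0$.
\begin{itemize}
\item[(i)] Let $f=\sum x(R)\psi_R$ be the expansion in tensor products of periodic Meyer wavelets, normalized in $L_\infty$. Then
$$
\|f\|_{L_q}\asymp\Bigl\|\Bigl(\sum x(R)^2\chi_R\Bigr)^{1/2}\Bigr\|_{L_q}.
$$
The Besov norm of $f$ is equivalent to the $\ell_\theta$-norm of the sequence $2^{|s|(r-1/p)}\|x[s]\|_p$, where $x[s]$ consists of the coefficients of shape $s$.
\item[(ii)] (Temlyakov) If $p<q$, then $B_{p,q}^{1/p-1/q}$ is bounded in $L_q$.
\end{itemize}
\end{statement}

The periodic system also contains functions that are constant in some of the variables. They form $2^d-1$ further subsystems, each indexed by a part of the set of dyadic rectangles. In upper bounds these are treated in the same way as the main subsystem, at the cost of a factor $2^d$ in the rank.

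\begin{proof}[The proof of Theorem~\ref{classes}]
\emph{Reduction to one level.} The rectangles of volume $2^{-\nu}$ form $m\asymp(\nu+1)^{d-1}$ blocks, one for each shape. Each block has length $n=2^\nu$. Let $Y=Y_\nu$ be the space $\R^N$, $N=mn$, with the norm
$$
\|x\|_Y=n^{1/q}\Bigl\|\Bigl(\sum x(R)^2\chi_R\Bigr)^{1/2}\Bigr\|_{L_q}.
$$
Part (ii) of the Proposition gives
\begin{equation}\label{Yup}
\|x\|_Y\lesssim\|x\|_{u,q}\le\|x\|_u\qquad(1<u<q).
\end{equation}
In the other direction,
\begin{equation}\label{Ylow}
\|x\|_Y\ge\|x\|_q\quad(q\ge2),\qquad \|x\|_Y\gtrsim\|x\|_{2,q}\quad(q\le2).
\end{equation}
The first inequality holds pointwise under the integral. The second is trivial for $q=2$, and for $q<2$ it is dual to~\eqref{Yup} with $(u,q)$ replaced by $(2,q')$.

Put $\omega_\nu(k)=n^{-(r-1/p+1/q)}\lambda_k(B^{n,m}_{p,\theta},Y_\nu)$. By part (i) of the Proposition,
\begin{equation}\label{reduce}
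\lambda_M(B^r_{p,\theta},L_q)\gtrsim\omega_\nu(M),\qquad
\lambda_{2^d\sum k_\nu}(B^r_{p,\theta},L_q)\lesssim\sum_\nu\omega_\nu(k_\nu).
\end{equation}

\emph{Lower bounds.} Choose $\nu$ so that $2M\le N\lesssim M$. It suffices to prove that $\omega_\nu(N/2)\gtrsim n^{-\rho}m^\beta$.

In case (b) this follows from Theorem~\ref{balls}, from~\eqref{Ylow}, and from the inclusion $B_{p,\theta}^{n,m}\supset n^{1/p_0-1/p}B^{n,m}_{p_0,\theta}$.

In case (a) we may replace $q$ by $q_0$. By~\eqref{Ylow} it is then enough to show that $d_{N/2}(B_{1,\theta}^{n,m},\ell_{2,q_0}^{n,m})\gtrsim m^\beta$. For $\theta\ge q_0$ this follows from~\eqref{MR} and H\"older's inequality. For $\theta<q_0$ it follows from $d_{N/2}(B_1^N,\ell_2^N)\ge2^{-1/2}$.

\emph{Summation over the levels.} We shall prove that for all large $\nu$ and all $\mu\ge1$
\begin{equation}\label{level}
\omega_\nu(N/\mu)\lesssim\mu^\kappa n^{-\rho}m^\beta .
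\end{equation}
This implies the upper bound. Indeed, fix $\eps>0$ with $\kappa(1+\eps)<\rho$. In~\eqref{reduce}, reproduce the levels $\nu\le\nu_0$ exactly, and take $\mu=2^{(1+\eps)i}$ on the level $\nu_0+i$. The total rank is $\lesssim2^{\nu_0}\nu_0^{d-1}$, and the error is
$$
\lesssim\sum_{i\ge1}2^{\kappa(1+\eps)i}\,2^{-\rho(\nu_0+i)}(\nu_0+i)^{(d-1)\beta}\lesssim2^{-\rho\nu_0}\nu_0^{(d-1)\beta}.
$$
It remains to prove~\eqref{level}.

\emph{The cases with $\kappa=0$.} Take $T=0$ and use~\eqref{Yup} with $u=p$.

\emph{Gaussian operators.} For $p,\theta\le2$ we have $B^{n,m}_{p,\theta}\subset B_2^N$. Gaussian concentration gives
$$
w(B^{n,m}_{p,\theta})\le m^{1/\theta'}\,\E\max_j\|g[j]\|_{p'}\lesssim m^{1/\theta'}\bigl(n^{1/p'}+\sqrt{\log m}\bigr)\lesssim m^{1/\theta'}n^{1/p'} .
$$
We apply Lemma~\ref{gauss} in three situations.

Let $2<q\le p'$. Then $\|x\|_Y\lesssim|x|$ and $\E\|g\|_Y\lesssim n^{1/q}m^{1/2}$. Hence $\lambda_{N/\mu}(B_{p,2}^{n,m},Y)\lesssim\sqrt\mu\,n^{1/q-1/2}$. Since $B^{n,m}_{p,\theta}\subset m^{(1/2-1/\theta)_+}B^{n,m}_{p,2}$, this completes case (a).

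Let $p\le2$, $q>p'$ and $\theta<2$. Take $X=\ell_u^N$ with $p'<u<q$. Then $\E\|g\|_u\lesssim(mn)^{1/u}\lesssim n^{1/p'}$. By~\eqref{Yup},
$$
\lambda_{N/\mu}(B_{p,\theta}^{n,m},Y)\lesssim\sqrt\mu\,n^{1/2-1/p}m^{1/2-1/\theta},
$$
which is~\eqref{level}.

Let $p<2$, $q>p'$ and $\theta\ge2$. In each block use the bound $\lambda_{n/\mu}(B_p^n,\ell_{p'}^n)\lesssim\sqrt\mu\,n^{1/2-1/p}$. Then~\eqref{Yup} with $u=p'$ gives~\eqref{level}.

\emph{The case $\theta<2<p$.} Let $m_1$ be the power of two in $[m,2m)$. There are a power of two $n_0\le Cm^C$ and an operator $T_0$ on $\R^{n_0m_1}$ with
\begin{equation}\label{gadget}
\rank T_0\le\frac{n_0m_1}{2d\mu},\qquad \|x-T_0x\|_q\lesssim\mu^\kappa m^\eta\|x\|_{p,\theta}.
\end{equation}
For $\theta<q'$ this is Lemma~\ref{sparse}. For $\theta\ge q'$ take $n_0=1$ and apply Lemma~\ref{gauss} to $B_\theta^{m_1}$ and $\ell_q^{m_1}$; here $w\lesssim m^{1/\theta'}$.

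The norm of $Y$ can be much larger than that of $\ell_q^N$, because rectangles overlap. We therefore place each copy of $T_0$ on pairwise disjoint rectangles.

Divide the shapes into $d$ classes according to the position of a largest coordinate of $s$. It suffices to treat one class, say the one with $s_1\ge\nu/d$. Add fictitious shapes so that the class has exactly $m_1$ of them, numbered $0,\ldots,m_1-1$. The input on the fictitious shapes is zero, and the output there is discarded.

For large $\nu$ we have $S:=n_0m_1\le2^{\nu/d}$. Cut the cube into $S$ equal strips by hyperplanes orthogonal to the first axis. Every rectangle of the class lies in one strip. Label the rectangles by triples $(j,l,a)$, where $j$ is the shape, $l\in\{0,\ldots,S-1\}$ is the strip, and $1\le a\le n/S$. For each $a$ and each residue $e$ modulo $m_1$, form the group
$$
\{(j,l,a)\colon\ \lfloor l/n_0\rfloor\equiv j+e \pmod{m_1}\}.
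$$
These groups partition the rectangles. Each contains $n_0$ rectangles of every shape and exactly one rectangle in every strip.

Apply $T_0$ in each group. The total rank over the $d$ classes is at most $N/\mu$. Let $x_\gamma$ and $z_\gamma$ be the input and the error in the group $\gamma$, and let $z_\gamma(l)$ be the coordinate of the error in the strip $l$. The strips are disjoint, so we may apply~\eqref{Yup} with $u=p$ in each strip separately. Then we use Minkowski's inequality, \eqref{gadget} and~\eqref{mink}:
\begin{align*}
\|z\|_Y&\lesssim\Bigl(\sum_l\Bigl(\sum_\gamma|z_\gamma(l)|^p\Bigr)^{q/p}\Bigr)^{1/q}
\le\Bigl(\sum_\gamma\|z_\gamma\|_q^p\Bigr)^{1/p}\\
&\lesssim\mu^\kappa m^\eta\Bigl(\sum_\gamma\|x_\gamma\|_{p,\theta}^p\Bigr)^{1/p}\le\mu^\kappa m^\eta\|x\|_{p,\theta}.
\end{align*}
This proves~\eqref{level} and the theorem.
\end{proof}

We can now justify the remark on small smoothness. Let $\theta<2\le p$ and $\rho>0$. Apply~\eqref{lower} and~\eqref{reduce} on a level with $N\ge2M$ and $N\asymp Mm^{-2\eta}$. This gives
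$$
\lambda_M(B^r_{p,\theta},L_q)\gtrsim\Bigl(\frac{\log^{d-1}M}{M}\Bigr)^{\rho}(\log M)^{2\rho(d-1)\eta}.
$$
Since $\eta<0$, for $\rho<1/2$ this exceeds the order in Theorem~\ref{classes}.

\begin{proof}[The proof of the corollary]
By the Garnaev--Gluskin theorem~\cite{GG},
$$
d^k(B_1^m,\ell_2^m)\le C\sqrt{\log(em/k)/k},\qquad 1\le k\le m .
$$
Hence for every $\mu\ge1$ there is a subspace $Z\subset\R^m$ of codimension at most $m/\mu$ on which $|z|\lesssim\mu m^{1/2-1/\theta}\|z\|_\theta$. For $\mu>m$ one can take $Z=\R^m$.

Split $x\in\R^N$ into $n$ vectors $x_a\in\R^m$, each taking one coordinate from every block. If all $x_a$ lie in $Z$, then $p\ge2$ and~\eqref{mink} give
$$
\|x\|_p\le\Bigl(\sum_a|x_a|^p\Bigr)^{1/p}\lesssim\mu m^{1/2-1/\theta}\|x\|_{p,\theta}.
$$
So $d^{N/\mu}(B^{n,m}_{p,\theta},X)\lesssim\mu m^{1/2-1/\theta}$ for $X=\ell_q^N$ and, by~\eqref{Yup}, for $X=Y$.

For the Kolmogorov width, fix $u\in(p,q)$. We use the inclusion $B^{n,m}_{p,\theta}\subset n^{1/2-1/p}B_2^N$ and the estimate $d_k(B_2^N,\ell_u^N)\lesssim N^{1/u}k^{-1/2}$ from~\cite{Gl83}. For both spaces $X$ they give
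$$
d_{N/\mu}(B^{n,m}_{p,\theta},X)\lesssim\sqrt\mu\,n^{1/u-1/p}.
$$
The right-hand side is $\lesssim\mu m^{-1/2}\le\mu m^{1/2-1/\theta}$ when $n\ge m^C$.

The statement about balls now follows from Theorem~\ref{balls}. The summation over the levels applies equally to Kolmogorov and Gelfand widths. For $\rho>1$ it gives
$$
\max(d_M,d^M)\lesssim\Bigl(\frac{\log^{d-1}M}{M}\Bigr)^{\rho}(\log M)^{(d-1)(1/2-1/\theta)} ,
$$
and it remains to compare this with Theorem~\ref{classes}.
\end{proof}

It remains to prove Lemma~\ref{sparse}. Note that $m^\eta\ge m^{1/2-1/\theta}\ge m^{-1/2}$. If $\mu>\sqrt m$, we can take $T=0$, so let $\mu\le\sqrt m$.

Put $D=\max(m,D_*)$, with $D_*$ as in~\eqref{Dstar}. We have $D_*\ge m$ exactly when $\theta\le q'$, and in both cases
\begin{equation}\label{balance}
D^{1/q-1/2}\le m^\eta=D^{1/p'-1/2}m^{1/p-1/\theta}.
\end{equation}
Let $h$ be the power of two with $D\le h^2<4D$. Put
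$$
t=\lfloor h/\mu\rfloor,\qquad k_0=\bigl\lceil(hm)^{1/(1/p-1/q)}\bigr\rceil,\qquad k_1=k_0th .
$$
Then $t\ge h/(2\mu)$, and all these numbers are at most $Cm^C$.

\emph{The cells.} We construct $t$ partitions of the set of coordinates into cells of size $h$. Cells from different partitions are regarded as different. They will have three properties.
\begin{itemize}
\item[(i)] Each cell contains at most $\max(1,h/m)$ points of any block.
\item[(ii)] For any point $i$ and any block, there are at most $h^2/m$ pairs $(F,i')$ such that the cell $F$ contains $i$ and $i'$, $i'\ne i$, and $i'$ lies in this block.
\item[(iii)] If $U$ is a set of at most $k_1$ points, then $\sum_F(|F\cap U|-1)_+\le2|U|$.
\end{itemize}

First we obtain (i) and (ii) on a set $V$ of $\max(h,m)$ points, divided into $m$ equal blocks. If $h\ge m$, let each partition consist of the single cell $V$.

If $h<m$, the blocks are single points. Write $m/h=2^e$; then $2^e\le h$. Identify $V$ with $\mathbb F_h\times\mathbb F_2^e$, and fix a surjective $\mathbb F_2$-linear map $\pi\colon\mathbb F_h\to\mathbb F_2^e$. For $t$ different elements $\xi\in\mathbb F_h$, partition $V$ into the level sets of the map $(y,z)\mapsto z+\pi(\xi y)$. Two distinct points with the same $y$ never share a cell. Two points with different $y$ share a cell for at most $h/2^e=h^2/m$ values of $\xi$. Thus (i) and (ii) hold.

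Now let $H$ be the least power of two with $H\ge16|V|t^2k_1^2$. Replace $V$ by $V\times\{1,\ldots,H\}$, putting $(v,y)$ in the block of $v$. The blocks then have length $n_0=H|V|/m\le Cm^C$, which is a power of two.

For each partition and each $v\in V$, choose an independent uniform permutation $\phi_v$ of $\{1,\ldots,H\}$. Replace each cell $F_0$ of this partition by the $H$ cells
$$
\{(v,y)\colon v\in F_0,\ \phi_v(y)=y_0\},\qquad y_0=1,\ldots,H .
$$
Properties (i) and (ii) are preserved.

To check (iii), fix a set $U$ of $k\le k_1$ points. In each partition, reveal the cells of these points one at a time. The sum in (iii) counts the steps, out of $kt$, at which a point falls into a cell containing an earlier point. Each such event has conditional probability at most $k/(H-k)\le2k/H$. So (iii) fails for $U$ with probability at most
$$
\binom{kt}{2k}\Bigl(\frac{2k}H\Bigr)^{2k}\le\Bigl(\frac{3tk}H\Bigr)^{2k}.
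$$
There are at most $(|V|H)^k/k!$ sets of size $k$. The total probability of failure is therefore at most $\sum_{k\ge1}(9/16)^k/k!<1$. Fix permutations for which (iii) holds.

\emph{The operator.} Put
$$
Tx=\frac1t\sum_F\Bigl(\sum_{i\in F}x(i)\Bigr)\mathbf 1_F .
$$
There are $tn_0m/h\le n_0m/\mu$ cells, which bounds the rank. Each point lies in exactly $t$ cells, so the diagonal cancels:
$$
(Tx-x)(i)=\frac1t\sum_{F\ni i}\ \sum_{i'\in F\setminus\{i\}}x(i').
$$
The row and column sums of the nonnegative matrix $T-I$ are less than $h$. Hence its norm on $\ell_q$ is at most $h$.

Let $\|x\|_{p,\theta}\le1$; then also $\|x\|_q\le\|x\|_p\le1$. Write $x=x'+x''$, where $x'$ keeps the $k_0$ coordinates of largest modulus. Then
$$
\|Tx''-x''\|_q\le h\,k_0^{1/q-1/p}\le1/m\le m^\eta .
$$
It remains to treat $x'$.

\emph{Ordering the points.} Let $\mathcal F$ be the family of cells that meet the support of $x'$, and let $U$ be their union. Then $|U|\le k_1$. For any nonempty $U'\subset U$, property (iii) gives
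$$
\sum_{F\colon|F\cap U'|\ge2}|F\cap U'|\le4|U'| .
$$
So some point of $U'$ lies in at most four cells that contain another point of $U'$. Remove such points from $U$ one by one, and order $U$ in the reverse order of removal. Then every point lies in at most four cells that contain an earlier point.

For $F\in\mathcal F$, let $o(F)$ be the first point of $F$, and put
$$
F^\circ=F\setminus\{o(F)\},\qquad y_F=\sum_{i\in F^\circ}|x'(i)| .
$$
Every point belongs to at most four of the sets $F^\circ$. Pointwise, $t|Tx'-x'|\le f_1+f_2+f_3$, where the following sums run over $F\in\mathcal F$:
$$
f_1(i)=\sum_{F\colon i\in F^\circ}|x'(o(F))|,\qquad
f_2(i)=\sum_{F\colon i\in F^\circ}y_F,\qquad
f_3(i)=\sum_{F\colon o(F)=i}y_F .
$$
The first two sums have at most four terms. A point is the first point of at most $t$ cells, and each cell has $h$ points. Therefore
\begin{equation}\label{f12}
\|f_1\|_q\le4(th)^{1/q}\le4h^{2/q},\qquad \|f_2\|_q\le4h^{1/q}\|(y_F)\|_q .
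\end{equation}

\emph{Sums over almost disjoint sets.} Let $E_a$ be multisets of points in which each point occurs at most four times in total. Suppose that $E_a$ has $w_{a,j}$ elements in the block $j$, and that $\|(w_{a,j}^{1/p'})_j\|_{\theta'}\le W$ for all $a$. We claim that
\begin{equation}\label{disjoint}
\Bigl(\sum_a\Bigl(\sum_{i\in E_a}|x(i)|\Bigr)^q\Bigr)^{1/q}\le4W .
\end{equation}
Let $u_{a,j}^p$ be the sum of $|x(i)|^p$ over the elements of $E_a$ in the block $j$. By H\"older's inequality, the inner sum in~\eqref{disjoint} is at most $W\|(u_{a,j})_j\|_\theta$. Replace the $\ell_q$-norm over $a$ by the larger $\ell_p$-norm, and use Minkowski's inequality, which applies since $\theta\le p$. The left-hand side of~\eqref{disjoint} is then at most
$$
W\Bigl(\sum_j\Bigl(\sum_au_{a,j}^p\Bigr)^{\theta/p}\Bigr)^{1/\theta}\le4^{1/p}W\|x\|_{p,\theta},
$$
and the claim follows.

Apply~\eqref{disjoint} to the multisets $E_i$ obtained by joining the sets $F^\circ$ with $o(F)=i$. By (ii),
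$$
\|f_3\|_q\le4(h^2/m)^{1/p'}m^{1/\theta'}=4h^{2/p'}m^{1/p-1/\theta}.
$$
Now apply~\eqref{disjoint} to the sets $F^\circ$ themselves. By (i) and~\eqref{f12},
$$
\|f_2\|_q\lesssim
\begin{cases}
h^{1/q+1/p'}m^{1/p-1/\theta},& h\ge m,\\
h^{1/q+1/\theta'},& h<m.
\end{cases}
$$

Since $h^2\asymp D$, relation~\eqref{balance} shows that $\|f_1\|_q$ and $\|f_3\|_q$ are $\lesssim hm^\eta$. For $h\ge m$ the bound for $f_2$ does not exceed the bound for $f_3$, because $1/q<1/p'$. For $h<m$ we use $h^2\ge D\ge m$ and $\theta'\ge2$:
$$
h^{1/q+1/\theta'-1}=\bigl(h^{2/q-1}\,h^{2/\theta'-1}\bigr)^{1/2}\le\bigl(D^{1/q-1/2}\,m^{1/2-1/\theta}\bigr)^{1/2}\le m^\eta .
$$
Thus $\|f_2\|_q\lesssim hm^\eta$ in both cases. Altogether $\|Tx'-x'\|_q\lesssim(h/t)\,m^\eta\le2\mu m^\eta$, and Lemma~\ref{sparse} is proved.

\end{document}
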